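\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asmp}{Assumption}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\fA}{\mathfrak A}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}

\title{Crosscaps and Time-Reversal Anomalies in Two-Dimensional Lattice Systems}
\author{Claude}
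\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the conjecture of Wang and Levin that their time-reversal anomaly indicators obstruct a strictly two-dimensional realization. We work with pure states on an infinite lattice that satisfy approximate Haag duality and the split property and have finite two-cone index. For spin systems with on-site time reversal, both indicators equal one. For fermions with $T^2=(-1)^F$, the real part of the $\mathbb Z_{16}$ indicator equals one, which excludes all fifteen anomalous classes. The main step is to construct the defect of an orientation-reversing symmetry, the crosscap, as a superselection sector, and to compute its anyon content and spin. The anyons may be non-abelian and may be permuted by the symmetry.
\end{abstract}
\maketitle

\section{Introduction}

The anyons of a two-dimensional lattice system can be extracted from its ground state by superselection theory on cones \cite{N13,Og}. Kawagoe, Vadnerkar and Wallick \cite{KVW} extended this analysis to finite groups of unitary on-site symmetries. They defined symmetry defects as representations of the quasi-local algebra and obtained the $G$-crossed braided category predicted in \cite{BBCW}; see also \cite{GO}. A defect is made by applying the symmetry on one side of a line. An antiunitary symmetry cannot be applied on one side only, and its treatment is left open in \cite{KVW}.

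Time reversal has some of the best known anomalies. Certain anyon theories carry a consistent action of time reversal, yet are believed to occur only on the surface of a three-dimensional system \cite{VS,FCV}. Let $d_a$ and $\theta_a$ be the dimension and twist of an anyon $a$, and let $D^2=\sum_ad_a^2$. Let $\epsilon_a=\pm1$ be the local value of $T^2$ if time reversal fixes $a$, and put $\epsilon_a=0$ otherwise. Wang and Levin \cite{WL} considered the Gauss sum $\eta_1$ together with a new quantity $\eta_2$:
\begin{equation}\label{eq:eta}
\eta_1=\frac1D\sum_ad_a^2\theta_a,\qquad \eta_2=\frac1D\sum_ad_a\theta_a\epsilon_a .
\end{equation}
They conjectured that these detect the two bosonic anomalies, so that $\eta_1=\eta_2=1$ in a strictly two-dimensional system. For fermions they proposed an indicator $\eta_f$, conjecturally equal to $e^{2\pi i\nu/16}$ on the surface of a topological superconductor of class $\nu$. These formulas were later derived in topological field theory \cite{BBCJW,TY,TKBB}. Such derivations assume that the theory extends to unorientable space-times. A lattice state provides no such extension, and we know of no earlier derivation from one.

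We derive the formulas from a single state on the plane. Our hypotheses are approximate Haag duality, the split property and finiteness of the two-cone index. We call a state with these properties \emph{completely rational}. Precise statements are in Theorems \ref{thm:cross}--\ref{thm:fermi}.

\begin{introthm}
A completely rational state of a spin system with on-site time-reversal symmetry has $\eta_1=\eta_2=1$. With a mirror symmetry in place of time reversal, it has $\eta_2=1$.
\end{introthm}

\begin{introthm}
A completely rational state of lattice fermions with an on-site symmetry $T^2=(-1)^F$ has $\operatorname{Re}\eta_f=1$.
\end{introthm}

Thus no such state realizes the three-fermion theory, the toric code in which $e$ and $m$ are both Kramers doublets, the semion-fermion theory, $SO(3)_3$, or the T-Pfaffian$_-$. Both theorems rest on a construction of the missing defect.

\begin{introthm}
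A time-reversal or mirror symmetry of a completely rational state determines an anyon representation $\cX$, the crosscap. It contains the anyon $b$ with multiplicity $\sum_aS_{ab}\epsilon_a$, and every anyon in it has twist $\eta_1$.
\end{introthm}

We owe several ideas to earlier work. The content and spin of the crosscap were predicted in \cite{BBCJW,TY}, and the integrality of its multiplicities was used as an anomaly test in \cite{BC}. Turning a mirror into a symmetry that swaps two layers is the folding approach of Qi, Jian and Wang \cite{QJW}. Sopenko \cite{So} used canonical purification and reflection positivity to fix the charge of permutation defects of invertible states. Our normalization of the swap defect follows that idea in the presence of anyons. The analysis of two-interval inclusions, including the modularity that we recover on the way, follows the theory of conformal nets \cite{KLM,LX,Mu,BDH}, where the twists of permutation defects are known \cite{Ba}. That theory uses conformal covariance, which we replace by the cutting and folding results of Section \ref{sec:nets}. A related recent theorem on the three-fermion theory is the nontriviality of its quantum cellular automaton \cite{KLH}, which concerns strictly local operations.

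Section \ref{sec:setting} gives the setting and the results. Section \ref{sec:nets} develops cutting, patching and folding. Section \ref{sec:swap} constructs the swap defect, and Section \ref{sec:cross} uses it to build the crosscap. Section \ref{sec:T} treats time reversal for spins and fermions. Section \ref{sec:TC} verifies the hypotheses throughout the phase of the toric code. Standard facts are collected in Appendix \ref{app}.

\section{Setting and main results}\label{sec:setting}

\subsection{Setup and general assumptions}
Let $\Gamma\subset\mathbb R^2$ be locally finite, with a matrix algebra at each site and quasi-local algebra $\fA$. Let $\omega$ be a pure state with GNS space $H$. Fix an apex $o\notin\Gamma$ and orient the circle of directions at $o$ counterclockwise. For a closed arc $I$, let $\cR(I)\subset B(H)$ be the von Neumann algebra generated by the sites whose direction lies in $I$. We use endpoints that are not directions of sites. For a finite union $X$ of arcs, $\cR(X)$ is the algebra generated by its arcs, and $X'$ is the closure of the complement.

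\begin{asmp}[Approximate Haag duality]\label{A1}
If $I$ lies in the interior of $I^+$, then $\cR(I')'\subset\cR(I^+)$.
\end{asmp}
\begin{asmp}[Split property]\label{A2}
For disjoint arcs, multiplication extends to an isomorphism $\cR(I_1)\vt\cR(I_2)\cong\cR(I_1\cup I_2)$.
\end{asmp}
\begin{asmp}[Finite index]\label{A3}
For some union $X$ of two disjoint arcs, $[\cR(X')':\cR(X)]<\infty$.
\end{asmp}
\begin{asmp}\label{A4}
Each $\cR(I)$ is properly infinite.
\end{asmp}

We call $\omega$ \emph{completely rational} if all four hold. Assumption \ref{A1} is the form of Ogata's condition found in \cite[Thm.~2.5]{L+}, and it is weaker than the bounded spread duality of \cite{KVW}. Assumptions \ref{A2} and \ref{A3} were introduced for spin systems in \cite{N12,N13}. Assumption \ref{A4} holds for gapped ground states \cite[Lem.~5.3]{Og}.

Let $\cC$ be the braided category of dualizable anyon representations. We will see that it is modular and that every anyon representation is a direct sum of its simple objects. Sums over $a$ run over these simple objects, and $S$ is the unitary $S$-matrix.

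\begin{defn}
A \emph{time reversal} is an antilinear $*$-automorphism $\tau$ of $\fA$ that preserves each site, with $\tau^2=\id$ and $\omega\circ\tau=\bar\omega$. A \emph{mirror} is a linear automorphism of order two that preserves $\omega$ and permutes the sites by the reflection in a line through $o$.
\end{defn}

A time reversal is implemented by an antiunitary $T$ with $T^2=1$, and we write $\tau=\Ad T$. It acts on anyons by ${}^\tau a=\tau a\tau$. If $a$ is simple and $k\colon a\to{}^\tau a$ is a unitary intertwiner, then
\begin{equation}\label{eq:kramers}
\tau(k)k=\epsilon_a\in\{\pm1\}
\end{equation}
does not depend on $k$. If there is no such $k$, we put $\epsilon_a=0$. For a mirror, $\epsilon_a$ is the mirror eigenvalue of $a$ and its image fused to the vacuum, and is zero if they cannot fuse to it (Definition \ref{def:eps}).

For \emph{fermions}, the sites also carry finitely many fermionic modes, $\omega$ is even, and $\tau^2$ is the parity automorphism. We first stack the state with a trivial layer of dimers. On each edge of $\mathbb Z^2$ this layer has a Kramers pair $c_s$ at one end and a pair $d_s$ at the other, in the state $\frac12\prod_{s=\uparrow,\downarrow}(c_s^*+d_s^*)|0\rangle$. Then $H$ denotes the even part of the GNS space, and $\cR(I)$ is generated by the even observables of the cone. We call the fermionic state completely rational if these algebras satisfy Assumptions \ref{A1}--\ref{A4}.

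Passing to even observables amounts to gauging fermion parity. The category $\cC$ then contains the physical fermion $\psi$ and the parity vortices. The \emph{anyon theory of the fermionic state} is the subcategory $\cC_0$ of objects that braid trivially with $\psi$. We put $D_0^2=\sum_{a\in\cC_0}d_a^2$.

\subsection{Main results}

\begin{thm}\label{thm:cross}
Let $\omega$ be a completely rational spin state with a time reversal or a mirror. The crosscap of Definition \ref{def:cross} is an anyon representation $\cX\cong\bigoplus_bM_b\,b$ of dimension $D$, with
\[
M_b=\sum_aS_{ab}\,\epsilon_a,\qquad\text{and}\qquad\theta_b=\eta_1\quad\text{whenever }M_b\ne0 .
\]
\end{thm}

\begin{thm}\label{thm:bose}
In the setting of Theorem \ref{thm:cross}, $\eta_2=1$. For a time reversal, also $\eta_1=1$.
\end{thm}

\begin{thm}\label{thm:fermi}
A completely rational fermionic state with a time reversal satisfies
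\begin{equation}\label{eq:fermi}
\frac1{\sqrt2\,D_0}\sum_{a\in\cC_0}d_a\theta_a\epsilon_a=1 .
\end{equation}
\end{thm}

The indicator $\eta_f$ of \cite{WL} is the left side of \eqref{eq:fermi} plus terms from the anyons with ${}^\tau a\cong a\psi$. Those anyons have $\theta_a=\pm i$ and contribute only to the imaginary part. So \eqref{eq:fermi} says that $\operatorname{Re}\eta_f=1$, which is incompatible with $\eta_f=e^{2\pi i\nu/16}$ unless $\nu\equiv0 \pmod{16}$. It excludes the T-Pfaffian$_-$, for which $\eta_f=-1$ \cite{WL}.

It also shows that if $\cC_0$ is larger than $\{1,\psi\}$, then time reversal fixes some further anyon. In the semion-fermion theory and in $SO(3)_3$ the two further anyons have twists $\pm i$ and cannot be fixed. These theories are therefore excluded whatever the action of $\tau$.

\subsection{Constructing the crosscap}
The picture behind the proofs is as follows. Fold the plane along the mirror line. This gives a half-plane with two layers joined along the edge, and the mirror now swaps the layers on-site. A defect of the swap is a branch point, and the unfolded surface is a plane with a crosscap. A loop of anyon $a$ around the crosscap measures $\epsilon_a$. The edge absorbs the swap defect once a suitable anyon is attached, and an absorbed defect can have no spin. Time reversal is converted into a mirror by replacing the outside of a cone with the canonical purification of the inside.

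\section{Completely rational nets}\label{sec:nets}

\subsection{Nets and their representations}

\begin{defn}
A \emph{completely rational net} consists of an oriented circle, a dense set of \emph{cut points}, and a properly infinite factor $\cA(I)$ on a separable Hilbert space $H$ for each closed arc $I$ between cut points. We require:
\begin{enumerate}
\item[(N1)] $\cA(I)=\cA(I_1)\vee\cA(I_2)$ if a cut point divides $I$ into $I_1$ and $I_2$;
\item[(N2)] $\cA(I)'=\cA(I')$;
\item[(N3)] $\cA(I_1\cup I_2)\cong\cA(I_1)\vt\cA(I_2)$ canonically, for disjoint arcs;
\item[(N4)] $\mu=[\cA(X')':\cA(X)]<\infty$ for some union $X$ of two disjoint arcs.
\end{enumerate}
\end{defn}

From now on ``net'' means completely rational net, and endpoints are cut points. We use increasing coordinates on arcs and call smaller values \emph{left}. For any finite union $X$ of arcs, $\cA(X)$ and $\cA(X')$ commute and generate $B(H)$, so both are factors. If $I$ lies in the interior of $I^+$, then (N3) gives a type I factor between $\cA(I)$ and $\cA(I^+)$. By (N2), an element of $\cA[0,1]$ that commutes with $\cA[0,p]$ and $\cA[q,1]$ lies in $\cA[p,q]$. We use this often without comment.

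\begin{lem}[cf.\ {\cite[Prop.~5]{KLM}}]\label{lem:index}
The index in (N4) is the same for all $X$.
\end{lem}
\begin{proof}
Obtain $X_0$ by shrinking the arcs of $X$. The expectation $\cA(X')'\to\cA(X)$ maps $\cA(X_0')'$ to elements of $\cA(X)$ that commute with the part of $X$ outside $X_0$. By (N3) and duality for the two arcs of $X_0$, these lie in $\cA(X_0)$. The restricted expectation obeys the same Pimsner--Popa bound, so shrinking does not increase the index. Since $X$ and $X'$ have the same index, enlarging does not increase it either.
\end{proof}

\begin{lem}\label{lem:state}
For a completely rational state, $\cR$ is a net for a suitable set of cut points. This set can be chosen invariant under a mirror.
\end{lem}
\begin{proof}
For spins (N1) is clear, and the $\cR(I)$ are factors because $\omega$ is pure.

For fermions, the dimer state satisfies $(c_s+c_s^*)\Omega=(d_s-d_s^*)\Omega$. Every ray from $o$ crosses infinitely many edges. Hence there are odd unitaries $\gamma_n,\gamma_n'$ on its two sides, tending to infinity, with $\gamma_n\gamma_n'\to1$ strongly. For odd local $x,y$ on the two sides, $xy=\lim(x\gamma_n)(\gamma_n'y)$. This gives (N1). It also gives $\cR(I)\vee\cR(I')=B(H)$, so the $\cR(I)$ are factors.

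An increasing family of von Neumann algebras on a separable space satisfies $M_t=\bigcap_{s>t}M_s$ for all but countably many $t$ \cite[Lem.~2.4]{L+}. Call $t$ good if $\cR[s,t]=\bigcap_{\delta>0}\cR[s,t+\delta]$ for all $s$ in a fixed countable dense set. All but countably many $t$ are good. For good $t$, Assumption \ref{A1} gives $\cR([t',t]')'\subset\bigcap_{s<t'}\cR[s,t]$, and this equals $\cR[t',t]$ for all but countably many $t'$. In the same way, duality holds for all but countably many arcs symmetric about a given line. So we can choose a dense sequence of good points, or of mirror pairs, one at a time, such that (N2) holds. The shrinking argument of Lemma \ref{lem:index} then gives (N4).
\end{proof}

A \emph{representation} of a net on a region is a family of commuting unital normal representations of the algebras of the arcs in some finite partition of that region. We identify it with its refinements. It is \emph{normal on} $X$ if it extends to a normal representation $\pi_X$ of $\cA(X)$.

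\subsection{Cutting and patching}

\begin{lem}[Cutting]\label{lem:cut}
Let $0<p<m<n<q<1$, and put
\[
Q=\cA[0,1],\qquad M=\cA[0,m]\vee\cA[n,1],\qquad E=\cA[0,p]\vee\cA[q,1].
\]
\begin{enumerate}
\item[(a)] $L^2(Q)\cong L^2(M)$ as $E$--$M$ bimodules.
\item[(b)] There are a unital normal homomorphism $\kappa\colon Q\to M$ that fixes $E$ pointwise, and an isometry $v\in\cA[p,q]$ with $vx=\kappa(x)v$ for $x\in Q$.
\item[(c)] ${}_\kappa L^2(Q)\cong L^2(Q)_\kappa$ as $Q$--$Q$ bimodules.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Take a type I factor $\cT$ with $\cA[m,n]\subset\cT\subset\cA[p,q]$. Put $Q_0=\cT'\cap Q\supset E$ and $P=\cA[m,n]'\cap\cT$. Then
\[
Q=\cT\vt Q_0,\qquad \hat M:=\cA[m,n]'\cap Q=P\vt Q_0 .
\]
Both $L^2(\cT)$ and $L^2(P)$ are faithful normal right $P$-modules. So $L^2(Q)$ and $L^2(\hat M)$ are quasi-equivalent $E$--$\hat M$ bimodules. The inclusion $M\subset\hat M$ is of the form (N4), so $L^2(M)$ embeds in $L^2(\hat M)$.

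On $L^2(Q)$, the left action of $E$ and the right action of $M$ generate a factor. Indeed, they commute with the actions of the complementary arcs, and together with these they generate all operators. Hence $L^2(M)$ and $L^2(Q)$ are quasi-equivalent. Both commutants contain the left action of $\cA[p,m]$, so they are unitarily equivalent by (F1).

(b) Let $U\colon L^2(Q)\to L^2(M)$ be the unitary from (a), and put $\kappa(x)=UxU^*\in M$. Identify $H$ with $L^2(Q)$. The inclusion $\kappa(Q)\subset M$ is then anti-isomorphic to $Q'\subset M'$. The latter has a faithful normal expectation: compose the expectation $M'\to\cA[m,n]\vt Q'$ with a slice map. We obtain an isometry $e\colon L^2(Q)\to L^2(M)$ with $e(xhy)=\kappa(x)e(h)\kappa(y)$. Then $U^*e(xhy)=x\,U^*e(h)\,\kappa(y)$. So $U^*e$ is right multiplication by $v^*$ for an isometry $v\in Q$ with $vy=\kappa(y)v$. Since $v$ commutes with $E$, it lies in $\cA[p,q]$.

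(c) The unitary $W=(J_MUJ_Q)^*U$ satisfies $W(x\,h\,\kappa(y))=\kappa(x)W(h)\,y$.
\end{proof}

\begin{lem}[Patching]\label{lem:patch}
Let $\pi$ be a representation on an arc or on the circle. If $\pi$ is normal near each interior point, then it is normal on every arc in the interior.
\end{lem}
\begin{proof}
By compactness it is enough to show the following. If $s<0<p<q<1$ and $\pi$ is normal on $[s,q]$ and on $[p,1]$, then it is normal on $[0,1]$.

Use the notation of Lemma \ref{lem:cut}. There is a type I factor between $\cA[0,m]$ and $\cA[s,n]$, and its image commutes with the image of $\cA[n,1]$. So $\pi$ extends to a normal representation $\pi_M$ of $M$. Put $\tilde v=\pi_{[p,1]}(v)$. Then $\tilde v\,\pi(x)=\pi_M(\kappa(x))\,\tilde v$ for $x\in E$. The same holds for $x\in\cA[p,q]$, because then $\kappa(x)\in\cA[p,m]\vee\cA[n,q]$. Thus $\pi$ is a subrepresentation of the normal representation $\pi_M\circ\kappa$.
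\end{proof}

A \emph{sector} is a representation on the circle, on a separable Hilbert space, that is normal near every point. By Lemma \ref{lem:patch} it is normal on all arcs. By (F1) it can be \emph{localized} in any arc $I_0$, which means that it is unitarily equivalent to a representation on $H$ that is the identity on $\cA(I_0')$. It then restricts to an endomorphism of $\cA(I)$ for $I\supset I_0$. Conversely, an endomorphism of $\cA(I)$ that is the identity near both ends of $I$ extends to a sector. For a spin state, the sectors are exactly the anyon representations.

As usual, the tensor product is composition. The braiding is $c_{a,b}=b(w^*)w$, where $w$ moves $a$ to the left of $b$. For simple dualizable $a$ the twist is $\theta_a=d_a\tr(c_{a,a})$, with $\tr$ the normalized trace.

\subsection{Folding}
Let $I=[0,1]$ and $Q=\cA(I)$. Form a circle from $I$ and a reversed copy $\bar I$, joined at the two \emph{folds} $0$ and $1$. On $L^2(Q)$, assign $\cA(X)$ to $X\subset I$ and $J\cA(X)J$ to $\bar X$. Assign the generated algebra to an arc that contains a fold. Call the result $\cA^I$.

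\begin{prop}\label{prop:fold}
$\cA^I$ is a net with the same index as $\cA$. The algebra of $[0,p]\cup\overline{[0,p]}$, for $p<1$, does not depend on the right endpoint of $I$, up to the isomorphism that fixes its generators. The analogous statement holds at the other fold.
\end{prop}
\begin{proof}
We have $L^2(M)=L^2(\cA[0,m])\otimes L^2(\cA[n,1])$. So Lemma \ref{lem:cut}(a) gives the statement about the folds. It also gives (N3) for the \emph{symmetric pair} $[0,p]\cup\overline{[0,p]}$ and $[q,1]\cup\overline{[q,1]}$.

Property (N1) is clear, and the algebras are factors as in Lemma \ref{lem:cut}. Identify $L^2(Q)$ with $H$, so that $JQJ=\cA(I')$. Then every instance of (N2)--(N4) with all endpoints in $I$ is inherited from $\cA$. Applying $J$, the same holds when all endpoints are in $\bar I$. In particular (N4) holds, with the same index.

For $\kappa,v$ as in Lemma \ref{lem:cut}, let $\bar\kappa$ act as $J\kappa(J\cdot J)J$ on $\bar I$ and trivially on $I$. Put $\bar v=JvJ$. By Lemma \ref{lem:cut}(c), $\bar\kappa$ is unitarily equivalent to $\kappa$. Since $\kappa$ defines a sector of $\cA$, it is normal on $\cA[t,1]'=\cA^I([0,t]\cup\bar I)$ for $0<t<1$. So $\bar\kappa$ is normal on this algebra too, and there
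\begin{equation}\label{eq:recover}
x=\bar v^*\bar\kappa(x)\bar v .
\end{equation}

For the remaining case of (N3), we may enlarge the arcs and apply $J$. So we may assume that they are
\[
\beta=[0,p]\cup\overline{[0,p_1]},\qquad\gamma=[q,1]\cup\overline{[q_1,1]},\qquad p<q<p_1<q_1 .
\]
Now $\bar\kappa$ maps $\cA^I(\beta)$ into the algebra of $\beta_1=[0,p]\cup\overline{[0,m]}$ and $\beta_2=\overline{[n,p_1]}$. The arc $\beta_1$ is split from $\beta_2\cup\gamma$ by the symmetric case. The arc $\beta_2$ is split from $\gamma$ by the inherited case. Hence $x\otimes y\mapsto xy=\bar v^*\bar\kappa(x)y\bar v$ is normal on $\cA^I(\beta)\vt\cA^I(\gamma)$, as required.

For the remaining case of (N2), let $\beta=[0,t]\cup\overline{[0,t']}$ with $0<t,t'<1$, and choose the cut with $q<t'$. Let $x$ commute with $\cA^I(\beta')$. By the inherited case, $x\in\cA^I([0,t]\cup\bar I)$. Then $\bar\kappa(x)$ lies in
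\[
\cA^I\big([0,t]\cup\overline{[0,m]}\big)\vt\cA^I\big(\overline{[n,1]}\big)
\]
and commutes with the algebra of $\overline{[t',1]}$. So it lies in $\cA^I(\beta)$. By \eqref{eq:recover}, so does $x$.
\end{proof}

\section{The swap defect}\label{sec:swap}

Fix a net $\cA$, an arc $I=[0,1]$ and a longer arc $I^+=[0,2]$. Put $Q=\cA(I)$, $B=Q\vt Q$ and $\cB(X)=\cA(X)\vt\cA(X)$. Let $\sigma$ be the flip of $B$, implemented by the flip $\Sigma$ of $L^2(B)$. Write ${}^\sigma\alpha=\sigma\alpha\sigma$. Subscripts denote layers, so that $x_1=x\otimes1$ and $a_2=\id\otimes a$.

A \emph{defect localized in} $[p,q]$ is an endomorphism of $B$ that is the identity on $\cB[0,p]$ and $\sigma$ on $\cB[q,1]$. This is the notion of \cite{KVW,Mu}, for the swap symmetry.

\subsection{Construction}
Let $N$ be the algebra of the arc $\bar I\cup I$ in $\cA^{I^+}$. Folding $\cA^{I^+}$ along this arc gives a net $\cK$ on $K=L^2(N)$. Its circle consists of four copies of $I$, in the cyclic order
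\[
I^1,\quad\bar I^2,\quad I^2,\quad\bar I^1 .
\]
Here $N$ is the algebra of $\bar I^1\cup I^1$. The arcs $I^k$ and $\bar I^k$ meet at $0$. The arcs $I^1$ and $\bar I^2$ meet at $1$, as do $I^2$ and $\bar I^1$. By (N3), $K$ is a $B$--$B$ bimodule, with $I^1,I^2$ acting on the left and $\bar I^1,\bar I^2$ on the right.

The conjugation $J_N$ exchanges $I^1$ with $\bar I^2$, and $I^2$ with $\bar I^1$. The modular conjugation of $\cA(I^+)$ induces an antilinear involution of $N$. Its canonical implementation $\hat J$ on $K$ exchanges $I^k$ with $\bar I^k$. So
\[
R=J_N\hat J
\]
is a unitary involution that exchanges the labels $1$ and $2$ and \emph{preserves the positive cone} of $L^2(N)$. By Proposition \ref{prop:fold} and the symmetry $R$, all four folds of $\cK$ agree with the corresponding folds of $\cA^I$.

\begin{prop}\label{prop:defect}
For each arc $I_0$ in the interior of $I$ there are a defect $\rho$ localized in $I_0$ and a bimodule unitary $U\colon K\to{}_\rho L^2(B)$. Moreover:
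\begin{enumerate}
\item[(a)] $d(\rho)=\sqrt\mu$, and $\Hom(\rho a_1,\rho b_1)\cong\Hom(a,b)$ for sectors $a,b$ localized in $I$.
\item[(b)] $URU^*=z^*\Sigma$ for a unitary $z\in\Hom(\rho,{}^\sigma\rho)\cap\cB(I_0)$ with $\sigma(z)=z^*$.
\item[(c)] There is an isometry $r\in\Hom(\id,\rho^2)\cap\cB(I_0)$ with $r^*\rho(r)=1/d(\rho)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I_0=[p,q]$. Removing its copies in $I^1$ and $I^2$ leaves two disjoint arcs, $[0,p]^1\cup\bar I^1\cup[q,1]^2$ and its image under $R$. Each is a copy of the arc $I_0'$ of $\cA^I$. On a neighborhood of each, $K$ is a representation of $\cA^I$ that is normal near every point. By Lemma \ref{lem:patch} and (N3) for $\cK$, the two arcs together act as a representation of $\cA^I(I_0')\vt\cA^I(I_0')$. By (F1) there is a unitary $U\colon K\to L^2(Q)\otimes L^2(Q)$ that carries this action to the standard one. Put $\rho(x)=UxU^*$ for $x$ in the left copy of $B$. This commutes with the right action, so it lies in $B$. It is a defect by construction.

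(a) The inclusion $\rho(B)\subset B$ is the inclusion (N4) of $\cK$ for $X=I^1\cup I^2$. An intertwiner $\rho a_1\to\rho b_1$, viewed on $K$, commutes with $I^2$, $\bar I^1$ and $\bar I^2$. By (N2) for $\cK$, it lies in the algebra of $I^1$. In particular $\rho$ is irreducible.

(b) Both $URU^*$ and $\Sigma$ implement $\sigma$ on the right action, so $URU^*=z^*\Sigma$ with $z\in B$. The action of $R$ on the left gives $z\in\Hom(\rho,{}^\sigma\rho)$, and hence $z\in\cB(I_0)$. The relation $R^2=1$ gives $\sigma(z)=z^*$.

(c) The antiunitary involution $C=U\hat JU^*$ satisfies $C\rho(x)C=JxJ$. So $W=JC$ satisfies
\[
W\rho(x)=xW,\qquad W\,JxJ=J\rho(x)J\,W .
\]
Let $V=V_\rho$ be the canonical isometry of (F2), and put $r=W^*V$. Then $r$ commutes with $JBJ$, so it lies in $B$, and it is an isometry in $\Hom(\id,\rho^2)$. Thus $\rho$ is self-conjugate and the scalar $r^*\rho(r)$ has modulus $1/d(\rho)$.

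Since $C^2=1$, we have $JrJ=WV=W^2r$. Also $V^2=WrWr=W^2\rho(r)r$. Therefore
\[
r^*\,(Jr^*J)\,V^2=r^*\rho(r).
\]
The left side preserves the positive cone, so the scalar is positive.
\end{proof}

Different choices of $I_0$ give unitarily equivalent defects, so $\rho$ can be transported.

\subsection{Anyons and the defect}
Fix disjoint arcs $I_L<I_M<I_0<I_R$ in the interior of $I$. Let $a$ be a sector localized in $I_L$. Let $w\in Q$ be a unitary such that $a'=\Ad w\circ a$ is localized in $I_R$. Then $w$ commutes with the algebra of any arc between $I_L$ and $I_R$. We have $a_k\rho=\rho a_k$, while $a_2'\rho=\rho a_1'$ and $a_1'\rho=\rho a_2'$. So we obtain unitaries
\begin{equation}\label{eq:f}
f=\rho(w_1)^*w_2\in\Hom(\rho a_2,\rho a_1),\qquad f'=\rho(w_2)^*w_1\in\Hom(\rho a_1,\rho a_2).
\end{equation}

\begin{prop}\label{prop:rational}
There are finitely many irreducible sectors, all of them dualizable, and every sector is a direct sum of them. Moreover $\rho^2\cong\bigoplus_aa_1\bar a_2$, so $d(\rho)=D$.
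\end{prop}
\begin{proof}
The endomorphism $\rho^2$ is the identity near both ends of $I$. Its restrictions to the two layers give commuting sectors $\pi^1,\pi^2$ on $H\otimes H$. Their joint commutant is $\End(\rho^2)$, which is finite dimensional. If $a$ is irreducible, then $a_1$ is contained in $\rho^2a_1\cong\rho^2a_2$. Restricting to the first layer shows that $a$ is contained in $\pi^1$. The center of the algebra generated by $\pi^1$ is finite dimensional, so there are finitely many $a$.

Disintegrate an arbitrary sector along a maximal abelian subalgebra of its commutant. Almost every component is again a sector, as in \cite[Prop.~56]{KLM}. Indeed, a type I factor between two nested arcs splits the Hilbert space as a tensor product, and the disintegration takes place in the other tensor factor. So almost every component is normal on the smaller arc. Only finitely many classes occur, so the sector is a direct sum of irreducibles.

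It follows that each irreducible summand of $\rho^2$ has the form $a_1b_2$. It has finite index, and its conjugate is another summand. So $a$ and $b$ have finite index and their conjugates are sectors. Every irreducible $a$ occurs in this way, since it occurs in $\pi^1$. Finally, Frobenius reciprocity, \eqref{eq:f} and Proposition \ref{prop:defect}(a) give
\[
\dim\Hom(a_1\bar b_2,\rho^2)=\dim\Hom(\rho a_1,\rho b_2)=\delta_{ab}.\qedhere
\]
\end{proof}

The next lemma is where reflection positivity enters the anyon data.

\begin{lem}\label{lem:mono}
Let $a$ be irreducible and put $G=\rho(w_1w_2)^*w_1w_2\in\End(\rho a_1a_2)$. Then $\tr(G)=1/d_a$ and $f'f=\theta_a$.
\end{lem}
\begin{proof}
Since $\rho a_2$ is irreducible, $f'=\lambda f^*$ for a phase $\lambda$. We have $\rho(w_2)^*f=f\rho(a_2(w_2))^*$. Also $a(w)^*w=c_{a,a}^*$, because $w$ moves $a$ to the right. Hence
\[
G=\rho(w_2)^*f\rho(w_2)f'=\lambda\,f\,\rho\big((c_{a,a}^*)_2\big)f^*,\qquad\text{so}\qquad\tr(G)=\lambda\bar\theta_a/d_a .
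\]
It remains to show that $\tr(G)\geq0$.

Let $V=V_a$ and $V'=V_{a'}=wJwJ\,V$ be the canonical isometries on $L^2(Q)$, and put $W=w_1w_2$. By (F2), the scalar $\tr(G)$ equals
\begin{equation}\label{eq:three}
(V\otimes V)^*\,G\,(V\otimes V)=(V\otimes V)^*\cdot\rho(W^*)JW^*J\cdot(V'\otimes V').
\end{equation}
We show that, transported to $K$ by $U$, each of the three factors preserves the positive cone.

By (N2) for $\cA^I$, the isometry $V$ lies in the algebra of an arc around the fold $0$. So $V\otimes1$ becomes an element $x\in N$. Since $JVJ=V$, the operator $1\otimes V$ becomes $J_NxJ_N$. The first factor is thus $x^*J_Nx^*J_N$.

The second factor is $yJ_NyJ_N$, where $y\in N$ is $w^*$ on $I^1$ times its mirror copy on $\bar I^1$.

The isometry $V'$ lies in the algebra of an arc around the fold $1$. Let $Y$ be its copy at the fold between $I^1$ and $\bar I^2$. The third factor is $Y\cdot RYR$. Now $Y$ commutes with $J_N$, and $Yx=a'(x)Y$ for $x\in N$. Here $a'$ acts on $I^1$ and is an irreducible endomorphism of $N$ of finite index. By (F2), $Y$ is $\pm1$ times its canonical isometry on $L^2(N)$. The sign cancels in $Y\cdot RYR$, and $R$ preserves the cone.

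So \eqref{eq:three} preserves the cone, and $\tr(G)\geq0$.
\end{proof}

\subsection{The twist of the defect}
Let $u\in B$ be a unitary such that $\rho'=\Ad u\circ\rho$ is a defect localized to the left of $I_0$. Then $\rho'\rho={}^\sigma\rho\,\rho'$, so
\[
c=\rho(u^*)\,z^*u\in\End(\rho^2).
\]
This is the crossed braiding of \cite{KVW,Mu}, followed by $z^*$. Two choices of $u$ differ by a unitary localized to the left of $I_0$, so $c$ does not depend on $u$. Define a phase $\zeta$ by
\[
cr=\bar\zeta\,r .
\]
Another choice of $U$ has the form $tU$ with $t\in\cB(I_0)$. It replaces $c$ by its conjugate under $t\rho(t)$. So $\zeta$ does not depend on $U$.

\begin{prop}\label{prop:gauss}
$\tr(c)=\zeta/D$ and $\zeta^2=\eta_1$. In particular, $\cC$ is modular.
\end{prop}
\begin{proof}
Take $\rho'$ localized in $I_M$, and put $r'=u\rho(u)r\in\Hom(\id,\rho'^2)\cap\cB(I_M)$. We have $\rho(z^*)=u^*\sigma(z^*)u=u^*zu$. The relation $cr=\bar\zeta r$ gives $r^*u^*z=\zeta r'^*u$. Also $ur'=u\rho(r')=\rho'(r')u$. Therefore
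\[
\tr(c)=r^*\rho(c)r=u^*r^*u^*z\,r'=\zeta\,u^*r'^*u\,r'=\zeta\,u^*r'^*\rho'(r')u=\zeta/D .
\]

Next we find the eigenvalues of $c$. Let $a$ be irreducible, with $w,f,f'$ as in \eqref{eq:f}. Since $u$ commutes with $w_2$, the operator $ufu^*=\rho'(w_1)^*w_2$ is localized to the left of $I_0$. It therefore commutes with $z$ and is fixed by $\rho$. This gives
\[
cfc^*=\rho(u^*)\,\rho(ufu^*)\,\rho(u)=\rho(f).
\]
Since $r$ commutes with $w_2$, we have $\rho(f')fr=\rho^2(w_2)^*w_2r=r$. By Lemma \ref{lem:mono}, this says that $\rho(f)r=\theta_afr$. Hence
\[
c\,fr=\rho(f)\,cr=\bar\zeta\theta_a\,fr .
\]
The isometry $fr\in\Hom(a_2,\rho^2a_1)$ has its range in the summand $\bar a_1a_2$ of $\rho^2$. So $c$ acts on that summand as $\bar\zeta\theta_a$, and
\[
\tr(c)=\bar\zeta\,D^{-2}\sum_ad_a^2\theta_a .
\]
Comparing the two expressions gives $\eta_1=\zeta^2$. Since $|\eta_1|=1$, modularity follows from (F3).
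\end{proof}

\section{Crosscaps}\label{sec:cross}

A \emph{mirror} of a net is an orientation-reversing involution $t\mapsto t^F$ of the circle that preserves the cut points, together with a unitary $F$ such that $F^2=1$ and $F\cA(X)F=\cA(X^F)$.

Fix a mirror. Choose $I=[0,1]$ disjoint from $I^F$, and keep the notation of Section \ref{sec:swap}. Let $L_0$ be the arc between $I^F$ and $I$ that ends at $0$. Put $L_t=L_0\cup[0,t]\cup[0,t]^F$ and $R_t=L_t'$. By (N3),
\[
\Pi(x\otimes y)=x\,FyF
\]
defines an isomorphism $B\to\cA(I\cup I^F)$, and $F\Pi(X)F=\Pi(\sigma(X))$.

Let $\alpha$ be an endomorphism of $B$ that is the identity near $0$ and $\sigma^k$ near $1$, where $k\in\{0,1\}$. Define $\Pi[\alp a]$ to be the identity on $\cA(L_0)$, to be $\Pi\alpha\Pi^{-1}$ on $\cA(I\cup I^F)$, and to be $\Ad F^k$ on $\cA(R_1)$. It is normal near every point, so it is a sector.

\begin{defn}\label{def:cross}
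The \emph{crosscap} is the sector $\cX=\Pi[\rho]$.
\end{defn}

\begin{defn}\label{def:eps}
Let $a$ be irreducible and localized in $I_L$. There is a unique class of irreducible $a^\vee$, localized in $I_L$, such that $\Pi[a_1a_2^\vee]$ contains the vacuum. It is the conjugate of the mirror image of $a$. Let $\Phi_a$ be an isometric intertwiner from the vacuum to this sector, which is unique up to a phase. If $a^\vee\cong a$, we take $a^\vee=a$ and define $\epsilon_a=\pm1$ by $F\Phi_aF=\epsilon_a\Phi_a$. Otherwise we put $\epsilon_a=0$.
\end{defn}

The mirror reverses the braiding, so $\theta_{a^\vee}=\bar\theta_a$. Hence $\eta_1$ is real, and $\eta_1=\pm1$. If $b$ is invertible we may take $\Phi_{ab}=\Phi_a\Phi_b$, so
\begin{equation}\label{eq:mult}
\epsilon_{ab}=\epsilon_a\epsilon_b\qquad\text{if $b$ is invertible and $\epsilon_b\ne0$.}
\end{equation}

\subsection{The anyon content}

\begin{prop}\label{prop:content}
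$\cX\cong\bigoplus_bM_b\,b$, where $\sum_bM_bd_b=D$ and $\epsilon_a=\sum_bS_{ab}M_b$.
\end{prop}
\begin{proof}
The sector $\cX$ restricts to an endomorphism $\chi$ of $\cA(L_1)$, with the same self-intertwiners. A summand of type $b$ has dimension $d_b$. By Proposition \ref{prop:rational}, $\chi^2=\Pi[\rho^2]$ has dimension $D^2$, so $d(\chi)=D$. Since $\Pi(r)^*\chi(\Pi(r))=1/D$, the isometry $\Pi(r)$ is a standard solution of the conjugate equations for $\chi$. So the normalized trace on $\End(\cX)$ is $X\mapsto\Pi(r)^*X\Pi(r)$.

Take $t$ between $I_L$ and $I_0$. By (N2), $\Phi_a$ lies in both $\cA(L_t)$ and $\cA(R_0)$. For a sector $\pi$, define the loop operator
\[
\Lambda_a^\pi=\pi_{R_0}(\Phi_a)^*\,\pi_{L_t}(\Phi_a).
\]
Every intertwiner of sectors intertwines these operators.

Let $w$ and $w^\vee$ move $a$ and $a^\vee$ to $I_R$, and put $W=w\otimes w^\vee$. Then $\Pi(W)\Phi_a$ lies in $\cA(R_s)$, for $s$ between $I_0$ and $I_R$. Let $\pi=\Pi[\alpha]$, with $\alpha$ equal to the identity on the left of $I_0$ and to $\sigma^k$ on its right. Writing $\Phi_a=\Pi(W)^*\cdot\Pi(W)\Phi_a$, we obtain
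\begin{equation}\label{eq:loop}
\pi_{L_t}(\Phi_a)=\Phi_a,\qquad\pi_{R_0}(\Phi_a)=\Pi\big(\alpha(W)^*\sigma^k(W)\big)\,F^k\Phi_aF^k .
\end{equation}

First take $\alpha=b_1$, with $b$ irreducible and localized in $I_0$. By (N2), $x\mapsto\Phi_a^*x\Phi_a$ maps $Q$ into $Q$. It is a normal left inverse of $a$, hence the standard one. Since $w^*b(w)=c_{b,a}c_{a,b}$, we get
\[
\Lambda_a^b=\Phi_a^*\,w^*b(w)\,\Phi_a=\tr(c_{b,a}c_{a,b})=\frac{D\,S_{ab}}{d_ad_b}.
\]
Weighting each summand of $\cX$ by $d_b/D$ gives $\tr(\Lambda_a^\cX)=d_a^{-1}\sum_bS_{ab}M_b$.

Now take $\alpha=\rho$, and put $G=\rho(W)^*\sigma(W)\in\Hom(a_1^\vee a_2\rho,\,a_1a_2^\vee\rho)$. The operator $\Pi(r)$ commutes with $\Phi_a$ and with $F\Phi_aF$. So \eqref{eq:loop} gives
\[
\overline{\tr(\Lambda_a^\cX)}=\Phi_a^*\,\Pi(r^*Gr)\,F\Phi_aF .
\]
The partial trace $r^*Gr$ lies in $\Hom(a_1^\vee a_2,a_1a_2^\vee)$, so it vanishes unless $a^\vee\cong a$. If $a^\vee=a$, take $w^\vee=w$. Then $r^*Gr=\tr(G)=1/d_a$ by Lemma \ref{lem:mono}. In both cases $\tr(\Lambda_a^\cX)=\epsilon_a/d_a$.
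\end{proof}

\subsection{The spin}

\begin{prop}\label{prop:spin}
If $M_b\ne0$, then $\eta_1\theta_b=1$.
\end{prop}
\begin{proof}
Localize $a=\bar b$ in $I_L$, and let $Y=\rho a_1=a_1\rho$. The space $\mathcal H$ of intertwiners from the vacuum to $\Pi[Y]=\cX\circ a$ is a nonzero finite dimensional Hilbert space.

Let $s\in\Hom(\id,a\bar a)\cap\cA(I_L)$ be a standard isometry, and put $\bar r=rs_1$. Let $u$ move $\rho$ to the left of $I_L$, and let $y$ move $a$ still further left. Then $u_Y=uy_1$ moves $Y$ to the left of $I_L$. Consider the partial trace of the crossed braiding,
\[
t_Y={}^\sigma Y(\bar r^*u_Y^*)\,u_Y\,Y(\bar r)={}^\sigma Y(\bar r^*u_Y^*)\,\sigma(\bar r)\,u_Y\ \in\Hom(Y,{}^\sigma Y).
\]

\emph{Step 1: we compute $t_Y$.} The same expression for $\rho$ alone is
\[
{}^\sigma\rho(r^*u^*)\,\sigma(r)\,u=z\,\rho(r)^*c\,\rho(r)=(\zeta/D)\,z .
\]
For $a$ alone it is $a(s^*y^*)\,s\,y=\theta_a/d_a$.

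Let $w,f,f'$ be as in \eqref{eq:f}. The transported defect acts as $\sigma$ on $s_1$ and $w_1$. So $s_2u=us_1$ and $u\rho(w_1)=w_2u$. Together with $w_2a_2(u^*)=u^*w_2$, the second relation gives $a_2(u^*)u=f^*$.

Now ${}^\sigma Y=a_2\,{}^\sigma\rho$ fixes $s_1^*y_1^*$, and this element commutes with $r$ and $z$. Therefore
\begin{align*}
t_Y&=s_1^*y_1^*\;a_2\big({}^\sigma\rho(r^*u^*)\sigma(r)\big)\;s_2\,u\,y_1
=\frac\zeta D\,z\,s_1^*y_1^*\,f^*\,s_1y_1\\
&=\frac\zeta D\,zf^*\,a_1(s_1^*y_1^*)\,s_1y_1=\frac{t}{Dd_a},\qquad\text{where }t=\zeta\theta_a\,zf^* .
\end{align*}
Since $z$ commutes with $w_1$, we have $\sigma(f)=zf'z^*$. By Proposition \ref{prop:defect}(b), Lemma \ref{lem:mono} and Proposition \ref{prop:gauss},
\begin{equation}\label{eq:tt}
\sigma(t)\,t=\zeta^2\theta_a^2\,f'^*f^*=\eta_1\theta_a .
\end{equation}

\emph{Step 2: we use locality at the mirror.} Let $\Psi\in\mathcal H$ and $\tilde\Psi=F\Psi F$. Choose $p$ to the left of $I_L$ and to the right of the transported $Y$. Then $\Psi$ commutes with $\cA(L_p)$.

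The operator $\Pi(u_Y)\Psi$ intertwines the identity with $\Ad F$ on $\cA(R_p)$. So $F\Pi(u_Y)\Psi$ commutes with $\cA(R_p)$, and it lies in $\cA(L_p)$ by (N2). It therefore commutes with $\Psi^*$. This says that $\tilde\Psi^*\Pi(u_Y)\Psi=\Pi(u_Y)\Psi\Psi^*$. Since $\tilde\Psi\,\Pi(X)=\Pi({}^\sigma Y(X))\,\tilde\Psi$, we get
\[
\Psi\Psi^*=\tilde\Psi^*\,\Pi\big({}^\sigma Y(u_Y^*)\,u_Y\big)\,\Psi .
\]
Compressing by $\Pi(\bar r)$ gives
\begin{equation}\label{eq:pos}
0\leq\Pi(\bar r)^*\,\Psi\Psi^*\,\Pi(\bar r)=\tilde\Psi^*\,\Pi(t_Y)\,\Psi .
\end{equation}

The map $\mathcal U\colon\Psi\mapsto F\Pi(t)\Psi F$ is a unitary on $\mathcal H$. By \eqref{eq:pos} it is positive, so $\mathcal U=1$. But $\mathcal U^2$ is multiplication by $\sigma(t)t$. Since $\theta_a=\theta_b$, the claim follows from \eqref{eq:tt}.
\end{proof}

\begin{thm}\label{thm:mirror}
For a net with a mirror, $M_b=\sum_aS_{ab}\epsilon_a$, every $b$ in $\cX$ has $\theta_b=\eta_1$, and $\eta_2=1$.
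\end{thm}
\begin{proof}
The matrix $S$ is symmetric and unitary, and $M_b$ and $\epsilon_a$ are real. So the first two claims follow from Propositions \ref{prop:content} and \ref{prop:spin} and from $\eta_1=\pm1$. By (F3),
\[
\sum_ad_a\theta_a\epsilon_a=\sum_bM_b\sum_ad_a\theta_aS_{ab}=\eta_1\sum_bM_bd_b\bar\theta_b=\eta_1^2D=D.\qedhere
\]
\end{proof}

\section{Time reversal}\label{sec:T}

\subsection{From time reversal to a mirror}

\begin{thm}\label{thm:T}
Let $\cA$ be a net, and let $T$ be an antiunitary with $T^2=1$ such that $\tau=\Ad T$ preserves every $\cA(X)$. Define $\epsilon_a$ by \eqref{eq:kramers}. Then the conclusions of Theorem \ref{thm:mirror} and the relation \eqref{eq:mult} hold, and $\eta_1=1$.
\end{thm}
\begin{proof}
Take an arc $\tilde I$ with $I$ in its interior. Let $\hat T$ be the canonical implementation of $\tau$ on $L^2(\cA(\tilde I))$. It commutes with $J$. So $F=J\hat T$ is a mirror of the folded net $\cA^{\tilde I}$, with $FxF=J\tau(x)J$. Sectors of either net can be localized in $I$, where the two nets agree. So they have the same braided category, and we regard the crosscap as a sector of $\cA$.

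We compare the two definitions of $\epsilon_a$. The canonical isometry $V_a$ intertwines the vacuum with $\Pi[a_1({}^\tau a)_2]$, so $a^\vee\cong{}^\tau a$. If $k\colon a\to{}^\tau a$ is unitary, we may take $\Phi_a=\Pi(k_2^*)V_a$. We have $FV_aF=V_{{}^\tau a}=kJkJ\,V_a$. Hence
\[
F\Phi_aF=k^*\,kJkJ\,V_a=\Pi(\tau(k)_2)\,V_a .
\]
By \eqref{eq:kramers}, $\tau(k)=\epsilon_ak^*$. So $F\Phi_aF=\epsilon_a\Phi_a$, the two definitions agree, and Theorem \ref{thm:mirror} applies.

For $\eta_1$ we return to Section \ref{sec:swap}. The canonical implementation of $\tau$ on $L^2(\cA(I^+))$ normalizes $N$ and commutes with the modular conjugation. Its own canonical implementation $T_K$ on $K$ therefore commutes with $J_N$ and $\hat J$, and hence with $R$. Let $T_B$ implement $\tau\otimes\tau$ canonically on $L^2(B)$.

If $U$ is as in Proposition \ref{prop:defect}, then so is $T_BUT_K$. The corresponding $z$, $r$ and $c$ are the images of the old ones under the antilinear map $\tau\otimes\tau$. So this choice yields $\bar\zeta$ in place of $\zeta$. Since $\zeta$ does not depend on $U$, it is real, and $\eta_1=\zeta^2=1$.
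\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cross} and \ref{thm:bose}]
Apply Theorem \ref{thm:mirror} or Theorem \ref{thm:T} to the net of Lemma \ref{lem:state}.
\end{proof}

\subsection{Fermions}

\begin{proof}[Proof of Theorem \ref{thm:fermi}]
On the even observables $\tau^2=\id$. So Theorem \ref{thm:T} applies to the net of Lemma \ref{lem:state}, and
\begin{equation}\label{eq:all}
\sum_{a\in\cC}d_a\theta_a\epsilon_a=D .
\end{equation}

Let $\gamma$ be an odd self-adjoint unitary on one site. The physical fermion is the sector $\psi=\Ad\gamma$, which is invertible and satisfies $\psi^2=\id$. It is moved to another site by $w=\gamma'\gamma$, so
\[
\theta_\psi=\psi(w^*)w=\gamma'\gamma\gamma'\gamma=-1 .
\]
The unitary $k=\tau(\gamma)\gamma$ intertwines $\psi$ with ${}^\tau\psi$. Since $\tau^2(\gamma)=-\gamma$, we have $\tau(k)k=-1$. Thus $\epsilon_\psi=-1$, and $\epsilon_{a\psi}=-\epsilon_a$ by \eqref{eq:mult}.

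The monodromy of a simple object with $\psi$ is $\pm1$. This sign grades $\cC$, with trivial component $\cC_0$. The grading is faithful because $\cC$ is modular, so $D^2=2D_0^2$.

For $a\notin\cC_0$ the monodromy is $-1$, and so $\theta_{a\psi}=\theta_a$. The involution $a\mapsto a\psi$ therefore reverses the sign of each term of \eqref{eq:all} outside $\cC_0$. These terms sum to zero, and what remains is \eqref{eq:fermi}.
\end{proof}

\section{The phase of the toric code}\label{sec:TC}

We close with a statement that needs no hypotheses on cone algebras. By a \emph{quasi-local automorphism} we mean the finite-time evolution of a rapidly decaying interaction, as in \cite{NO,Og}. This includes quasi-adiabatic evolution along a gapped path.

\begin{cor}
Let $\omega_0$ be the frustration-free ground state of the toric code, possibly stacked with a pure product state. Let $\omega=\omega_0\circ\alpha$, where $\alpha$ is any quasi-local automorphism. Then $\omega$ has no time reversal and no mirror with $\epsilon_e=\epsilon_m=-1$.
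\end{cor}
\begin{proof}
The toric code satisfies Haag duality and the split property \cite{N12}, and its two-cone index is $4$ \cite{N13}. By the shrinking argument of Lemma \ref{lem:index}, the precise shape of the cones does not matter. A product layer tensors every cone algebra with a type I factor and changes none of this. So $\omega_0$ is completely rational, for any apex.

Quasi-local automorphisms preserve approximate Haag duality and the braided category of anyons \cite{Og}. They also preserve the split property \cite{NO}. Let $\alpha_\Lambda$ be generated by the terms supported in a cone $\Lambda$. On any strictly narrower cone, $\alpha$ agrees with $\alpha_\Lambda$ up to an inner automorphism \cite[Thm.~3.1]{NO}. This shows that Assumption \ref{A4} is preserved.

For the index, choose cut points that work for the three states $\omega_0$, $\omega_0\circ\alpha_\Lambda$ and $\omega$. By Lemma \ref{lem:index}, the index is that of the inclusion $M\subset\hat M$ in Lemma \ref{lem:cut}, which can be computed inside any one arc. The first two states agree outside $\Lambda$. The last two are quasi-equivalent on a cone inside $\Lambda$. So all three have the same index, and $\omega$ is completely rational.

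If $\epsilon_e=\epsilon_m=-1$, then $\epsilon_{em}=1$ by \eqref{eq:mult}. Then $\eta_2=\frac12(1-1-1-1)=-1$, contrary to Theorem \ref{thm:bose}.
\end{proof}

\section{Discussion}

The time-reversal anomaly formulas follow from duality, the split property and finite index alone. The argument uses neither a Hamiltonian nor translation invariance. Sections \ref{sec:nets}--\ref{sec:cross} and Theorem \ref{thm:T} hold for abstract nets, which is what allows fermions to be treated by the same proof.

Some questions remain. We assume complete rationality and do not derive it from a spectral gap. We have checked it only in the phase of the toric code. For mirrors we have not shown that $\eta_1=1$, and for fermions we have computed only the real part of $\eta_f$, although that already excludes every anomalous class. We do not prove the converse, that each theory with trivial indicators has a symmetric lattice realization. It would also be natural to show that, on the surface of a three-dimensional system, the spin of the crosscap is an invariant of the bulk phase.

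\appendix
\section{Standard facts}\label{app}

\noindent\textbf{(F1)} \cite{Ha} A von Neumann algebra $M$ has a standard form $L^2(M)$, with a conjugation $J$ and a positive cone. The operators $xJxJ$ preserve the cone. Every linear or antilinear automorphism has a unique implementation that preserves the cone, and this implementation commutes with $J$. A faithful normal expectation $M\to M_0$ gives an $M_0$-bimodule isometry $L^2(M_0)\to L^2(M)$ that preserves the cones. Quasi-equivalent representations on separable Hilbert spaces with properly infinite commutants are unitarily equivalent.

\medskip\noindent\textbf{(F2)} \cite{LR} The finite index endomorphisms of a properly infinite factor form a rigid C$^*$-tensor category. The dimension $d(a)$ is the square root of the minimal index. The standard left inverse $\phi_a$ restricts to the normalized trace on $\End(a)$. This trace is invariant under unitary equivalence, and it can be computed by left or right partial traces with standard solutions. For irreducible $a$, the normal left inverse is unique.

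The \emph{canonical isometry} $V_a\colon\varphi^{1/2}\mapsto(\varphi\circ\phi_a)^{1/2}$ preserves the cone and commutes with $J$. It satisfies
\[
V_ax=a(x)V_a,\qquad V_a^*xV_a=\phi_a(x),\qquad V_{\Ad w\circ a}=wJwJ\,V_a .
\]
If $a$ is irreducible, Frobenius reciprocity shows that any $Y$ with $Yx=a(x)Y$ and $YJxJ=Ja(x)JY$ is a multiple of $V_a$.

\medskip\noindent\textbf{(F3)} \cite[Ch.~8]{EGNO} In a unitary braided fusion category, put $S_{ab}=D^{-1}d_ad_b\tr(c_{b,a}c_{a,b})$. Then
\[
\sum_ad_a\theta_aS_{ab}=\eta_1d_b\bar\theta_b .
\]
The sum $\sum_bd_bS_{ab}$ equals $Dd_a$ if $a$ is transparent, and is zero otherwise. Hence $|\eta_1|^2=\sum d_a^2\theta_a$, summed over the transparent objects. On these objects $\theta$ is a $\{\pm1\}$-valued grading, so the sum is either zero or their total squared dimension. Thus $|\eta_1|=1$ implies that the category is modular, and then $S$ is unitary.

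\end{document}
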